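\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}

\title{Recovering the Geometry of an Arbitrary Population\\ from Lossy Samples in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be any distribution on the unit ball of a Euclidean space, and suppose that each coordinate of each sample is seen only with probability $\mu$. We show that such samples can simulate complete ones with polynomial overhead, as far as distances are concerned. For fixed $\mu,\gamma>0$, from $N^{O(1/(\mu\gamma^2))}$ lossy samples we construct in polynomial time $N$ points whose pairwise distances match those of $N$ complete samples up to a factor $1\pm\gamma$ and an exponentially small additive error. The number of samples does not depend on the dimension, and there is no assumption of sparsity, separation or incoherence. The theorem of Moitra and Saks \cite{MS} on lossy population recovery corresponds to telling distance zero from nonzero on the hypercube.

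It follows that every approximation algorithm for $k$-means carries over to lossy samples with almost the same ratio, and that $\pi$ can be learned in Wasserstein distance almost as well as $k$ points can approximate it. The exponent $1/\gamma^2$ in our main theorem is optimal. We also show that with bit flips in place of erasures, the Wasserstein guarantee on $\{0,1\}^n$ needs $\exp(\Omega(n^{1/3}))$ samples. The main tool is a robust local inverse with values in a tensor product of Hilbert spaces.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Results}

Population recovery \cite{DRWY,WY} asks for a description of a population from fragments of its members. The usual illustration, due to Wigderson and Yehudayoff, is a fossil record from which we must work out the species and their frequencies. In that model all members of a species are identical. Now think of a survey with a thousand questions, most of which each respondent skips. No two respondents would agree on everything, so every complete answer sheet has negligible frequency. What we want to know is the shape of the population: which groups it contains, how large and how tight they are, and how far apart they lie.

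Here is the model. An individual is a vector $x=(x_1,\dots,x_n)$ of $n$ attributes. Attribute $x_i$ lies in $\R^{d_i}$, and $d=\sum_i d_i$; the main case is $d_i=1$. There is an unknown distribution $\pi$ on the unit ball of $\R^d$ and a known $\mu\in(0,1)$. A \emph{lossy sample} is produced in two steps:
\begin{itemize}
\item Draw $x$ from $\pi$.
\item Keep each attribute independently with probability $\mu$, and erase the others.
\end{itemize}

In the classical problem $x$ is a binary string, and the goal is to estimate every probability $\pi(x)$ within $\delta$. Dvir, Rao, Wigderson and Yehudayoff \cite{DRWY} and Batman et al.\ \cite{BIMP} did this in polynomial time for $\mu$ above a constant. Moitra and Saks \cite{MS} did it for every fixed $\mu$. The optimal number of samples is $\delta^{-2\max(1,(1-\mu)/\mu)}$ up to logarithmic factors \cite{PSW}; see also \cite{DOS}. Moitra and Saks asked about bit flips in place of erasures. After progress by Lovett and Zhang \cite{LZ}, this was answered for distributions of small support by De, Saks and Tang \cite{DST}. All these results concern points that carry noticeable mass by themselves.

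A separate literature studies clustering with missing entries. Its recovery guarantees assume, for example, separated clusters with incoherent differences \cite{PJ}, centers that differ in every coordinate \cite{Guan}, or a Gaussian mixture \cite{Even}. Other work measures the clustering cost on the observed coordinates only \cite{CCB,BJKW}. That is a different objective, and its minimizer can be wrong even with unlimited data \cite{TG}. The difficulty is that two individuals may be far apart because of a few attributes, which a given sample is likely to hide.

We show that no structural assumption is needed. Our algorithm produces pairs $(y,s)$, to be read as ``the point $y$, moved a distance $s$ in a direction orthogonal to everything else''.

\begin{definition}\label{def}
A \emph{$(\gamma,\delta,\varepsilon)$-surrogate} for $\pi$ is a distribution on pairs $(y,s)\in\R^d\times[0,6]$, with $\|y\|\le6$, that has a coupling with $x\sim\pi$ satisfying the following.
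\begin{enumerate}
\item[(a)] For every fixed $c\in\R^d$, with probability at least $1-\delta$,
\[
\Bigl|\,\|y-c\|^2+s^2-\|x-c\|^2\Bigr|\le\gamma\bigl(\|x-c\|^2+\varepsilon^2\bigr).
\]
\item[(b)] For every measurable function $c=c(y,s)$ with $\|c\|\le6$,
\[
\E\|x-c\|^2\le\E\bigl[\|y-c\|^2+s^2\bigr]+\delta.
\]
\end{enumerate}
\end{definition}

One coupling has to serve all $c$. The error in (a) is relative at every scale down to $\varepsilon$, and we will pay only a power of $\log(1/\varepsilon)$ for this.

\begin{theorem}\label{main}
Let $0<\gamma,\delta,\varepsilon\le1/2$. There is an algorithm that, for every $\pi$, takes
\[
\Lambda=\Bigl(\frac{\log(2/\varepsilon)}{\gamma\delta}\Bigr)^{O(1/(\mu\gamma^2))}
\]
lossy samples, runs in time $\Lambda\cdot\poly(d)$, and with probability at least $1-\delta$ outputs a sampler for a $(\gamma,\delta,\varepsilon)$-surrogate. Each draw takes expected time $\Lambda\cdot\poly(d)$.
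\end{theorem}

We count arithmetic operations, elementary functions, and uniform or Gaussian draws at unit cost. The first consequence is that complete samples can be simulated.

\begin{corollary}\label{points}
From $(N\log(2/\varepsilon)/(\gamma\delta))^{O(1/(\mu\gamma^2))}$ lossy samples, and in time larger by a factor $\poly(d)$, one can construct $\tilde x^1,\dots,\tilde x^N\in\R^{d+N}$ with the following property. They can be coupled with independent draws $x^1,\dots,x^N$ from $\pi$ so that, with probability at least $1-\delta$,
\[
\Bigl|\,\|\tilde x^a-\tilde x^b\|^2-\|x^a-x^b\|^2\Bigr|\le\gamma\bigl(\|x^a-x^b\|^2+\varepsilon^2\bigr)\qquad\text{for all }a,b.
\]
\end{corollary}

The $x^a$ are new members of the population; we do not fill in the samples we were given. The guarantee has the form of the Johnson--Lindenstrauss lemma \cite{JL}. So any method that depends on distances and tolerates a small distortion can be run on lossy data. Examples are $k$-median, $k$-center and minimum spanning trees. Because attributes may be vectors, the result also covers Hamming distance over any finite alphabet (encode a symbol by a basis vector) and $\ell_1$ distance on bounded integer vectors (encode in unary).

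To recover the classical problem, scale $\{0,1\}^n$ into the unit ball and take $\varepsilon=n^{-1/2}$ and $\gamma=1/5$. In the unscaled units, for any string $c$, the events $x=c$ and $\|y-c\|^2+s^2\le1/5$ then differ with probability at most $\delta$. In the second event $c$ is the rounding of $y$.

Next let $\cost(C)=\E\,\dist(x,C)^2$, and let $\opt_k$ be its minimum over sets $C$ of at most $k$ points. This is also the least squared Wasserstein distance $W_2^2$ from $\pi$ to a distribution on $k$ points.

\begin{corollary}\label{kmeans}
Fix $\mu,\gamma>0$. With $\poly(k/\varepsilon)$ lossy samples and $\poly(d,k,1/\varepsilon)$ time one can do each of the following with probability at least $9/10$.
\begin{enumerate}
\item Produce a sampler for a distribution $\hat\pi$ with $W_2^2(\pi,\hat\pi)\le(1+\gamma)\opt_k+\varepsilon$.
\item Using one call to any $\alpha$-approximation algorithm for $k$-means on complete data, find $k$ centers of cost at most $\alpha\bigl((1+\gamma)\opt_k+\varepsilon\bigr)$.
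\end{enumerate}
\end{corollary}

The first part is an agnostic form of population recovery. In particular, $\hat\pi$ is almost as close to $\pi$ as the empirical distribution of $k$ complete samples.

We have not optimized the constants in our exponents, and they are large. Their order of growth is right in each parameter separately. The factor $1/\mu$ is needed already for the classical problem \cite{PSW,DOS}. For $\gamma$ we prove:

\begin{theorem}\label{lower}
For every $\mu<1$ there is $c_\mu>0$ such that the following holds for all $\gamma,\delta\le c_\mu$. An algorithm that outputs a $(\gamma,\delta,1/2)$-surrogate with probability at least $2/3$, for every $\pi$ in every dimension, needs $(1/\delta)^{c_\mu/\gamma^2}$ lossy samples.
\end{theorem}

For exactly sparse distributions, erasures and bit flips both allow polynomial time recovery \cite{MS,DST}. For nearly sparse distributions they behave very differently.

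\begin{theorem}\label{noise}
Suppose that each bit of each sample from a distribution $\pi$ on $\{0,1\}^n$ is flipped independently with a fixed probability $\nu\in(0,1/2)$. Let $k=n^2$ and $1\le\alpha\le n^{2/5}$. An algorithm that, for every $\pi$, achieves
$W_2^2(\pi,\hat\pi)\le\alpha\,\opt_k+1/20$
with probability at least $2/3$ needs $\exp(\Omega((n/\alpha^2)^{1/3}))$ samples.
\end{theorem}

Under erasures, Corollary \ref{kmeans} gives this guarantee for any fixed $\alpha>1$ in time $\poly(n)$.

\subsection{A Robust Local Inverse in Hilbert Space}

A robust local inverse \cite{DRWY,MS} is a function of a lossy sample that is not too large and whose mean is close to the indicator of $x=c$. This indicator is a product, over the attributes, of numbers in $[0,1]$. Our starting point is that the interval $[0,1]$ can be replaced by a ball in a Hilbert space, namely the ball whose diameter joins $0$ to a unit vector.

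Let $H_1,\dots,H_n$ be separable real Hilbert spaces with unit vectors $e_i\in H_i$. Let $a_i$ be a measurable map from the values of attribute $i$ to $H_i$, such that always
\begin{equation}\label{ball}
\|a_i(x_i)\|^2\le\langle a_i(x_i),e_i\rangle .
\end{equation}
Put $b_i(w)=a_i(x_i)+w\,(e_i-a_i(x_i))$. A lossy sample determines the polynomial
\[
P(w)=\sum_{l=0}^nP_lw^l=\bigotimes_{i=1}^n
\begin{cases}b_i(w)&\text{if attribute $i$ is kept,}\\ e_i&\text{if it is erased.}\end{cases}
\]
In all upper bounds we assume $\mu\le1/3$, since we can erase further attributes ourselves.

\begin{lemma}\label{inverse}
For $0<\eta<1$ there are real numbers $\kappa_0,\dots,\kappa_n$, computable from $\mu$ and $\eta$ in time $\poly(n)$, such that $Y=\sum_l\kappa_lP_l$ satisfies
\[
\|Y\|\le\eta^{-1/\mu}\qquad\text{and}\qquad
\Bigl\|\E[Y\mid x]-\bigotimes_ia_i(x_i)\Bigr\|\le\eta .
\]
Hence the average of $Y$ over $\lceil\eta^{-3-2/\mu}\rceil$ samples is within $2\eta$ of $\E\bigotimes_ia_i(x_i)$ with probability at least $1-\eta$.
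\end{lemma}

We will take $H_i$ to be a space of functions. One application of the lemma then estimates an entire function on $\R^d$: the density of $x$ plus Gaussian noise, counting only those $x$ that lie near a chosen point $m$. If ``near'' means within distance $R$, and the noise has standard deviation $\sigma$ in each direction, the cost is exponential in $R^2/\sigma^2$ and independent of $d$. We can therefore afford $\sigma\approx\gamma R/\sqrt{\log(1/\delta)}$. The noise vector may be far longer than $R$. But its component in any fixed direction is small, and that is enough for distances.

The proof of Theorem \ref{main} has two steps. In Section \ref{sec:land} we find a short list of landmarks $m$ such that every heavy ball, at every scale, is close to one of them. In Section \ref{sec:samp} we give $x$ a random scale and landmark, by a rule whose probabilities telescope into quantities that the lemma can estimate. We then sample a noisy observation of $x$ and output an estimate of the conditional mean.

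Several ingredients have earlier sources. Lemma \ref{inverse} rests on the analytic continuation found by Moitra and Saks, in the half-plane form of \cite{PSW}; we make it explicit with a classical Carleman-type integral. Approximating a mean by the average of a few points goes back, in clustering, to \cite{IKI}. Alternately growing and pruning a list is the strategy of \cite{DRWY}, where it runs over prefixes and here runs over scales. Decomposing a measure by a Gaussian observation is Eldan's stochastic localization \cite{Eldan}, as presented by El Alaoui and Montanari \cite{EM}. An extra coordinate that stores a residual length appears in the coresets of Sohler and Woodruff \cite{SW}.

\section{Reductions to Surrogates}

We first derive the two corollaries from Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{points}]
Build a $(\gamma/3,\delta/(2N^2),\varepsilon)$-surrogate and take $N$ independent copies $(x^a,y^a,s^a)$ of its coupling. Output $\tilde x^a=(y^a,s^af_a)$, where $f_1,\dots,f_N$ is an orthonormal basis of $\R^N$. For $a\ne b$ put
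\[
X_0=\|x^a-x^b\|^2,\quad X_1=\|y^b-x^a\|^2+(s^b)^2,\quad X_2=\|y^a-y^b\|^2+(s^a)^2+(s^b)^2 .
\]
Then $X_2=\|\tilde x^a-\tilde x^b\|^2$. By independence we may apply (a) to copy $b$ with $c=x^a$, and to copy $a$ with $c=y^b$. Except with probability $\delta/N^2$, this gives
\[
|X_1-X_0|\le\tfrac\gamma3(X_0+\varepsilon^2),\qquad|X_2-X_1|\le\tfrac\gamma3(X_1+\varepsilon^2).
\]
Hence $|X_2-X_0|\le\gamma(X_0+\varepsilon^2)$. A union bound over the pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kmeans}]
Assume $\gamma,\varepsilon\le1/2$, and build a $(\gamma,\delta,\varepsilon)$-surrogate with $\delta=\varepsilon/(400k)$. Let $C^*$ be an optimal set of centers, which we may take inside the unit ball. Apply (a) to each of its points. Since $\dist(y,C^*)^2+s^2\le85$ always,
\begin{equation}\label{star}
\E\bigl[\dist(y,C^*)^2+s^2\bigr]\le(1+\gamma)\opt_k+\gamma\varepsilon^2+85k\delta\le(1+\gamma)\opt_k+\varepsilon/2 .
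\end{equation}
Taking $c=y$ in (b) gives $\E\|x-y\|^2\le\E s^2+\delta$. So the law of $y$ is the required $\hat\pi$.

For the second part, draw $\poly(d,k,1/\varepsilon)$ copies of $y$; this uses no further lossy samples. By Hoeffding's inequality and a net, with probability $0.99$ their empirical cost is within $\varepsilon/8$ of $\E\,\dist(y,C)^2$ for all sets $C$ of at most $k$ points in the ball of radius $6$. Run the given algorithm on these copies and project its centers onto that ball, obtaining $C$. Apply (b) with $c$ the point of $C$ nearest to $y$:
\[
\cost(C)\le\E\,\dist(y,C)^2+\E s^2+\delta\le\alpha\bigl(\E\,\dist(y,C^*)^2+\varepsilon/4\bigr)+\E s^2+\delta .
\]
The claim follows from \eqref{star}.
\end{proof}

\section{Landmarks}\label{sec:land}

Write $B(c,r)$ for the closed ball with center $c$ and radius $r$.

\begin{lemma}\label{land}
With $(\log(2/\varepsilon)/\delta)^{O(1/\mu)}$ lossy samples, and time larger by a factor $\poly(d)$, one can find a set $L$ of $O(\delta^{-2}\log(2/\varepsilon))$ points in the unit ball such that, with probability at least $1-\delta$,
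\[
\Pr_{x\sim\pi}\bigl[\dist(x,L)>33\max(\|x-c\|,\varepsilon)\bigr]\le\delta\qquad\text{for every }c\in\R^d.
\]
\end{lemma}

\begin{proof}
Call $c$ \emph{$r$-heavy} if $\pi(B(c,r))\ge\delta$. For each $r\in\{1,\frac12,\frac14,\dots\}$ with $r\ge\varepsilon$, we build a set $L_r$ of at most $4/\delta^2$ points such that every $r$-heavy point is within $16r$ of $L_r$. We start with $L_1=\{0\}$. Suppose that $L_{2r}$ has been built.

\emph{Growing the list.} Let $m\in L_{2r}$. Turn a lossy sample into a vector $\hat x$ by setting $\hat x_i=m_i+(x_i-m_i)/\mu$ if attribute $i$ is kept, and $\hat x_i=m_i$ otherwise. Given $x$, this vector has mean $x$, and $\E\|\hat x-m\|^2=\|x-m\|^2/\mu$. A \emph{trial} averages $t=\lceil2200/\mu\rceil$ such vectors from fresh samples and projects the average onto the unit ball. The result is a \emph{candidate}.

Fix a maximal family $\mathcal C$ of $r$-heavy points whose balls of radius $r$ are disjoint. Then $|\mathcal C|\le1/\delta$, and every $r$-heavy point is within $2r$ of $\mathcal C$. Each $c\in\mathcal C$ is also $2r$-heavy, so it is within $32r$ of some $m\in L_{2r}$. In a trial from this $m$, all $t$ underlying individuals lie in $B(c,r)$ with probability at least $\delta^t$. Condition on this event. The average then has its mean in $B(c,r)\cap B(0,1)$, and its variance is at most $(33r)^2/(\mu t)\le r^2/2$. So the candidate is within $2r$ of $c$ with conditional probability at least $1/2$.

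We run $O(\delta^{-t-2}\log(2/\varepsilon))$ trials from every $m$. With probability at least $1-\delta/2$ over all scales, every $c\in\mathcal C$ then has a candidate within $2r$.

\emph{Pruning the list.} For each candidate $p$, estimate
\[
f(p)=\E\,\delta^{\|x-p\|^2/(9r^2)}
\]
within $\delta^2/4$. The integrand is a product over the attributes of numbers in $[0,1]$, so Lemma \ref{inverse} applies with $H_i=\R$ and $e_i=1$. Within the stated bounds, all these estimates are accurate with probability at least $1-\delta/2$. Keep the candidates whose estimate is at least $3\delta^2/4$.

A candidate within $2r$ of an $r$-heavy point has $f(p)\ge\delta^2$, and so is kept. Conversely, a kept candidate has $\pi(B(p,6r))\ge\delta^2/2-\delta^4\ge\delta^2/4$. Let $L_r$ be a maximal set of kept candidates at mutual distances greater than $12r$. Their balls of radius $6r$ are disjoint, so $|L_r|\le4/\delta^2$. Every $r$-heavy point is within $2r+2r+12r$ of $L_r$, as required.

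Let $L$ be the union of the sets $L_r$. Given $c$, let $r_c$ be the least radius at which $c$ is heavy. Then $\|x-c\|\ge r_c$ with probability at least $1-\delta$. Assume this, and put $\Delta=\max(\|x-c\|,\varepsilon)$. If $\Delta\ge1$, then $\dist(x,L)\le\Delta$ because $0\in L$. Otherwise one of our scales satisfies $\Delta\le r<2\Delta$. The point $c$ is $r$-heavy, so $\dist(x,L)\le\Delta+16r\le33\Delta$.
\end{proof}

\section{The Sampler}\label{sec:samp}

Let $L$ be given by Lemma \ref{land}, with $\delta/2$ in place of $\delta$. Let $h\le1/8$ be a sufficiently small constant multiple of $\gamma$. Put $R_j=4(1+h)^{-j}$, and let $J$ be least with $R_J\le h\varepsilon$. Set
\[
M=\frac{(J+1)|L|}{h},\qquad\eta=\Bigl(\frac{c_0\delta}{M^3}\Bigr)^2,\qquad K=\Bigl\lceil\frac{2048}{h^2}\ln\frac2\eta\Bigr\rceil ,
\]
where $c_0$ is a sufficiently small constant. Constants in $O(\cdot)$ in the error bounds below are absolute and do not depend on these two choices. We write $\varphi_\sigma$ for the density of $\mathcal N(0,\sigma^2I_d)$.

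\subsection{Estimating a localized density}

We need a sharp cutoff that is a combination of Gaussian kernels. For $t\ge0$ let
\[
\chi(t)=\Pr\bigl[\mathrm{Bin}(2K,2^{-t^2})\ge K\bigr].
\]

\begin{claim}\label{cut}
We have $\chi(t)\ge1-\eta$ for $t\le1-h/8$, and $\chi(t)\le\eta$ for $t\ge1+h/8$. For all $t$ we have $t^2\chi(t)\le2$. Also $\chi(t)=\sum_{l=K}^{2K}\beta_l2^{-lt^2}$ with $\sum_l|\beta_l|\le9^K$.
\end{claim}

\begin{proof}
In the first two ranges $2^{-t^2}$ is at least $\frac12+\frac h{32}$ and at most $\frac12-\frac h{32}$, respectively. Hoeffding's inequality bounds the error by $e^{-Kh^2/256}\le\eta$. For $t^2\ge2$, a union bound gives $\chi(t)\le(4\cdot2^{-t^2})^K\le4\cdot2^{-t^2}\le2/t^2$. For the last statement, expand $\sum_{l\ge K}\binom{2K}lz^l(1-z)^{2K-l}$ in powers of $z=2^{-t^2}$.
\end{proof}

For a point $m$, a radius $R$ and a noise level $\sigma$, define $F_{m,R,\sigma}:\R^d\to\R\oplus\R^d$ by
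\[
F_{m,R,\sigma}(z)=\E_{x\sim\pi}\Bigl[\chi\Bigl(\frac{\|x-m\|}R\Bigr)\,\varphi_\sigma(z-x)\,\Bigl(1,\frac{x-m}\sigma\Bigr)\Bigr].
\]

\begin{lemma}\label{dens}
Let $\sigma\ge2R/\sqrt K$ and $F=F_{m,R,\sigma}$. From $(9^K/\eta)^{O(1/\mu)}$ lossy samples one can construct a function $\hat F$ such that, with probability at least $1-\eta$,
\[
\int\|\hat F(z)-F(z)\|\,dz\le\eta\qquad\text{and}\qquad\int\frac{\|\hat F(z)\|^2}{\varphi_\sigma(z-m)}\,dz\le4\cdot81^K .
\]
It can be evaluated at any point in time $(9^K/\eta)^{O(1/\mu)}\poly(d)$.
\end{lemma}

\begin{proof}
Put $v=(x-m)/\sigma$ and $g=(z-m)/\sigma$. By Claim \ref{cut},
\[
\frac{F(z)}{\varphi_\sigma(z-m)}=\sum_{l=K}^{2K}\beta_l\,G_{\lambda_l}(g),\qquad
G_\lambda(g)=\E\Bigl[e^{-\lambda\|v\|^2}e^{\langle g,v\rangle-\|v\|^2/2}\,(1,v)\Bigr],
\]
where $\lambda_l=l\sigma^2(\ln2)/R^2\ge2$.

Fix $\lambda\ge2$. Let $H_i$ be the space of functions from $\R^{d_i}$ to $\R\oplus\R^{d_i}$ that are square integrable for the standard Gaussian measure. Let $e_i$ be the constant function $(1,0)$, and let $a_i(x_i)$ be the function
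\[
g_i\longmapsto e^{-\lambda\|v_i\|^2}e^{\langle g_i,v_i\rangle-\|v_i\|^2/2}\,(1,v_i).
\]
Condition \eqref{ball} holds, because
\[
\|a_i(x_i)\|^2=e^{(1-2\lambda)\|v_i\|^2}(1+\|v_i\|^2)\le e^{-\lambda\|v_i\|^2}=\langle a_i(x_i),e_i\rangle .
\]
Project $\bigotimes_i(\R\oplus\R^{d_i})$ orthogonally onto the summands in which at most one factor is taken from the second component. This sends $\bigotimes_i(1,v_i)$ to $(1,v)$, and hence sends $\E\bigotimes_ia_i(x_i)$ to $G_\lambda$. So $G_\lambda$ has Gaussian $L^2$ norm at most $1$, and Lemma \ref{inverse} estimates it in that norm.

Estimate each $G_{\lambda_l}$ within $\eta/9^K$, with failure probability at most $\eta/9^K$. Take the combination with coefficients $\beta_l$. It has $L^2$ error at most $\eta$ and norm at most $9^K+\eta$. Multiplying it by $\varphi_\sigma(z-m)$ gives $\hat F$. Both bounds follow, the first by Cauchy--Schwarz.

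The tensors are never written down. At a given $g$, each of the $d+1$ coordinates of the projection of $P(w)$ is a product of $n$ scalar polynomials of degree at most one in $w$. Its coefficients are found by multiplying out.
\end{proof}

\subsection{Choosing a scale and a landmark}

We next describe an experiment that has access to $x$. The algorithm will imitate its output. Put
\[
\sigma_j=4R_j/\sqrt K,\qquad\tau_j^2=\sigma_j^2-\sigma_{j+1}^2,\qquad\rho_j=(1+h)R_j .
\]
Draw $x\sim\pi$. Using independent Gaussians, set $Z_{J+1}=x+\mathcal N(0,\sigma_{J+1}^2I)$, and then $Z_j=Z_{j+1}+\mathcal N(0,\tau_j^2I)$ for $j=J,\dots,0$. Thus $Z_j-x$ has law $\mathcal N(0,\sigma_j^2I)$. For every fixed unit vector $\theta$,
\begin{equation}\label{tail}
\Pr\bigl[\,|\langle Z_j-x,\theta\rangle|>hR_j/8\,\bigr]\le2e^{-h^2K/2048}\le\eta .
\end{equation}
Let $m_j$ be the point of $L$ nearest to $Z_j$, with ties broken in a fixed order. For $0\le j\le J$ define
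\[
\chi_j=\chi(\|x-m_j\|/R_j),\qquad q_j=\chi_j-\chi_{j+1},\qquad\text{where }\chi_{J+1}=0 .
\]
Let $\mathcal G$ be the event that $|\langle Z_j-x,m-m'\rangle|\le\frac h8R_j\|m-m'\|$ for all $j\le J+1$ and all $m,m'\in L$. By \eqref{tail} it fails with probability at most $M^2\eta$. Call $j$ \emph{active} if $\mathcal G$ holds and $q_j>\eta$. Write $\ell=\dist(x,L)$.

\begin{claim}\label{active}
On $\mathcal G$ we have $q_j\ge-\eta$ for all $j$, and $1-\eta\le\sum_jq_j\le1$. If $j$ is active, then
\[
\ell\le\|x-m_j\|\le\rho_j\le(1+4h)\ell+2h\varepsilon\qquad\text{and}\qquad\|m_j-m_{j+1}\|\le4R_j .
\]
\end{claim}

\begin{proof}
Let $m\in L$ be nearest to $x$. Expanding $\|Z_j-m_j\|^2\le\|Z_j-m\|^2$ gives
\[
\|x-m_j\|^2-\ell^2\le2\langle Z_j-x,m_j-m\rangle\le\tfrac h4R_j\bigl(\|x-m_j\|+\ell\bigr).
\]
Therefore
\begin{equation}\label{near}
\ell\le\|x-m_j\|\le\ell+hR_j/4\qquad(0\le j\le J+1).
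\end{equation}
The sum of the $q_j$ is $\chi_0$, which is at least $1-\eta$ because $\|x-m_0\|\le R_0/2$. If $\chi_{j+1}\le\eta$, then $q_j\ge-\eta$. Otherwise $\ell<(1+h/8)R_{j+1}\le(1-3h/8)R_j$. Then \eqref{near} gives $\chi_j\ge1-\eta$, and again $q_j\ge-\eta$.

Now let $j$ be active. Since $\chi_j>\eta$, we have $\|x-m_j\|\le\rho_j$. With \eqref{near} this gives $\|m_j-m_{j+1}\|\le2\rho_j+hR_j/4\le4R_j$. If $j=J$, then $\rho_j\le2h\varepsilon$. If $j<J$, then $\chi_{j+1}<1-\eta$, so \eqref{near} gives $\ell>(1-3h/8)R_{j+1}$. Hence $\rho_j=(1+h)^2R_{j+1}\le(1+4h)\ell$.
\end{proof}

On $\mathcal G$, the active weights sum to $1\pm(J+2)\eta$. The experiment picks an active $j$ with probability proportional to $q_j$ and outputs
\[
T=(j,Z_j,Z_{j+1}).
\]
Off $\mathcal G$ it outputs nothing. Let $Q$ be the resulting measure on pairs $(x,T)$. Its mass is at least $1-M^2\eta$, and its $x$-marginal is dominated by $\pi$. Put
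\[
V=(x-m_j)/\rho_j,\qquad\bar V(T)=\E_Q[V\mid T].
\]
Note that $m_j$ and $\rho_j$ are functions of $T$, and that $\|V\|\le1$ under $Q$. Let $D_0(T)$ be the density of $T$ under $Q$, and let $D=(D_0,D_1)=D_0\cdot(1,\bar V)$. Integrals over $T$ include the sum over $j$.

Our reference distribution picks $j\le J$ and $p\in L$ uniformly and adds the noise to $p$ in place of $x$. Its density is
\[
\Phi(j,z,z')=\frac1{(J+1)|L|}\sum_{p\in L}\varphi_{\tau_j}(z-z')\,\varphi_{\sigma_{j+1}}(z'-p).
\]

\begin{lemma}\label{Dhat}
Put $\xi=M^2\sqrt\eta$. With at most $M$ uses of Lemma \ref{dens} one obtains a function $\hat D=(\hat D_0,\hat D_1)$ such that, with probability at least $1-M\eta$,
\[
\int\|\hat D-D\|=O(\xi)\qquad\text{and}\qquad\int\hat D_0^2/\Phi\le M^281^K .
\]
\end{lemma}

\begin{proof}
Define a signed measure $Q'$ on pairs $(x,T)$ by the same experiment, except that on every outcome each $j$ receives the weight $q_j\,\mathbf 1[\|m_j-m_{j+1}\|\le4R_j]$. By Claim \ref{active}, the two sets of weights differ in total by at most $(2J+3)\eta$ on $\mathcal G$. Off $\mathcal G$ they differ by at most $J+1$. So $|Q-Q'|$ has mass $O(M^3\eta)$.

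The bound $t^2\chi(t)\le2$ gives $(\chi_j+\chi_{j+1})\|V\|^2=O(1)$ whenever $\|m_j-m_{j+1}\|\le4R_j$. Thus $\|(1,V)\|^2$ has integral $O(M)$ against $Q+|Q'|$. By Cauchy--Schwarz,
\[
\int\|(1,V)\|\,d|Q-Q'|=O(\xi).
\]
Let $D'$ be the density of the $T$-marginal of the vector measure $(1,V)\,dQ'$. We have shown that $\int\|D'-D\|=O(\xi)$.

The function $D'$ has an exact formula. Let $T=(j,z,z')$, and let $m,m'\in L$ be nearest to $z,z'$. If $\|m-m'\|>4R_j$, then $D'(T)=0$. Otherwise
\[
D'(T)=\varphi_{\tau_j}(z-z')\Bigl(A_mF_{m,R_j,\sigma_{j+1}}(z')-A_{m'}F_{m',R_{j+1},\sigma_{j+1}}(z')\Bigr),
\]
with the second term omitted for $j=J$. Here $A_p$ is the linear map
\[
A_p(t,v)=\bigl(t,\ (\sigma_{j+1}v+t(p-m))/\rho_j\bigr).
\]
It sends $(1,(x-p)/\sigma_{j+1})$ to $(1,V)$, and it has norm $O(1)$ for $p\in\{m,m'\}$.

Since $\sigma_{j+1}\ge2R_j/\sqrt K$, Lemma \ref{dens} applies to each of the at most $2(J+1)|L|$ functions $F$ that occur. Define $\hat D$ by the same formula with $\hat F$ in place of $F$. Bound the term of the selected landmark by the sum over all landmarks, and integrate over $z$ first. This gives $\int\|\hat D-D'\|=O(M\eta)$. In the same way,
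\[
\int\hat D_0^2/\Phi\le4\bigl((J+1)|L|\bigr)^2\cdot4\cdot81^K\le M^281^K.\qedhere
\]
\end{proof}

\subsection{The algorithm}

Put $S=M^281^K/\eta$. To make one draw:
\begin{enumerate}
\item Sample $T=(j,z,z')$ from $\Phi$. Accept it with probability $\hat D_0(T)/(S\Phi(T))$, truncated to $[0,1]$. Repeat until some $T$ is accepted.
\item Let $m\in L$ be nearest to $z$, and let $\rho=\rho_j$. Let $\hat V$ be the projection of $\hat D_1(T)/\hat D_0(T)$ onto the unit ball.
\item Output $y=m+\rho\hat V$ and $s=\rho\,(1-\|\hat V\|^2)^{1/2}$.
\end{enumerate}
We set $\hat V=0$ where $\hat D_0\le0$, so that $y$ and $s$ are defined for every $T$. Since $\rho\le4.5$, both $\|y\|$ and $s$ are at most $6$.

\begin{proof}[Proof of Theorem \ref{main}]
The conclusions of Lemmas \ref{land} and \ref{Dhat} hold together with probability at least $1-\delta$; assume that they do. The quantity $1/\eta$ is polynomial in $\log(2/\varepsilon)/(\gamma\delta)$, and $9^K=\eta^{-O(1/\gamma^2)}$. This gives the bounds on samples and preprocessing time.

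\emph{The coupling.} The accepted $T$ has a density $p$ proportional to $\min(\max(\hat D_0,0),S\Phi)$. The upper truncation removes mass at most $S^{-1}\int\hat D_0^2/\Phi\le\eta$. Hence the normalizing constant is $1\pm O(\xi)$, the expected number of repetitions is $O(S)$, and $\int|p-D_0|=O(\xi)$.

Multiply $Q$ by $\min(1,p(T)/D_0(T))$. The result has mass $1-O(\xi)$, and its marginals are dominated by $\pi$ and $p$. Add the normalized product of the two remainders. This gives a coupling of $\pi$ and $p$ that differs from $Q$ by $O(\xi)$ in total variation. We may therefore work with $Q$.

\emph{The conditional mean.} Where $\hat D_0\ge D_0/2>0$ we have
\[
\|\hat V-\bar V\|\le\frac{\|(\hat D_1-D_1)-\bar V(\hat D_0-D_0)\|}{\hat D_0}\le\frac{4\|\hat D-D\|}{D_0}.
\]
Where $\hat D_0<D_0/2$, the right-hand side is at least $2$, so it still bounds $\|\hat V-\bar V\|$. Thus
\begin{equation}\label{mean}
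\int\|\hat V-\bar V\|\,dQ=O(\xi).
\end{equation}
In particular, $\|\hat V-\bar V\|\le h/2$ outside a set of measure $O(\xi/h)$.

\emph{A fixed direction.} Let $\theta$ be a unit vector, and let $u(T)$ be $\langle Z_j-m,\theta\rangle/\rho$ truncated to $[-1,1]$. By \eqref{tail} and a union bound over $j$, we have $|\langle V,\theta\rangle-u(T)|\le h/8$ outside an event $\mathcal E$ with $Q(\mathcal E)\le(J+1)\eta$. The difference is always at most $2$, so
\[
|\langle\bar V,\theta\rangle-u(T)|\le h/8+2Q(\mathcal E\mid T).
\]
By Markov's inequality, $Q(\mathcal E\mid T)\le h/16$ outside a set of measure $16Q(\mathcal E)/h$. Hence $|\langle V-\bar V,\theta\rangle|\le3h/8$ outside a set of measure $O((J+1)\eta/h)$. If also $\|\hat V-\bar V\|\le h/2$, then
\begin{equation}\label{dir}
|\langle x-y,\theta\rangle|=\rho\,|\langle V-\hat V,\theta\rangle|\le h\rho .
\end{equation}

\emph{Property (a).} Since $\|y-m\|^2+s^2=\rho^2$, for every $c$ we have
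\begin{equation}\label{id}
\|y-c\|^2+s^2-\|x-c\|^2=\bigl(\rho^2-\|x-m\|^2\bigr)+2\langle y-x,m-c\rangle .
\end{equation}
Fix $c$ and put $\Delta=\max(\|x-c\|,\varepsilon)$. Outside a set of measure $\delta/2+O(M\xi)$, we have $\ell\le33\Delta$, and \eqref{dir} holds for the direction from $c$ to each landmark other than $c$. Claim \ref{active} then gives $\rho=O(\Delta)$ and $\rho-\ell=O(h\Delta)$, and so $\|m-c\|=O(\Delta)$. The first term on the right of \eqref{id} lies between $0$ and $\rho^2-\ell^2=O(h\Delta^2)$. The second has absolute value at most $2h\rho\|m-c\|=O(h\Delta^2)$. By the choice of $h$, the total error is at most $\gamma\Delta^2$. Since $M\xi=c_0\delta$, the exceptional set has probability at most $\delta$ under the coupling.

\emph{Property (b).} Now $c$ is a bounded function of $T$. The first term on the right of \eqref{id} is nonnegative under $Q$. After conditioning on $T$, the integral of the second term is
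\[
\int2\rho\,\langle\hat V-\bar V,m-c\rangle\,dQ,
\]
which has absolute value $O(\xi)$ by \eqref{mean}. The left side of \eqref{id} is bounded, so passing from $Q$ to the coupling changes its integral by $O(\xi)$. Its expectation is therefore at least $-\delta$.
\end{proof}

\section{Proof of Lemma \ref{inverse}}

Fix $x$, write $a_i=a_i(x_i)$, and complexify the spaces $H_i$. Condition \eqref{ball} says that $\langle a_i,e_i-a_i\rangle\ge0$. So for $|w|\le1$,
\[
\|b_i(w)\|^2=\|a_i\|^2+2\,\mathrm{Re}(w)\langle a_i,e_i-a_i\rangle+|w|^2\|e_i-a_i\|^2\le\|b_i(1)\|^2=1 .
\]
Hence both $P(w)$ and $U(w)=\bigotimes_{i=1}^nb_i(w)$ have norm at most $1$ on the unit disk. The vector we want is $U(0)$. Each $b_i$ is affine, $b_i(1)=e_i$, and the erasures are independent, so
\[
\E[P(w)\mid x]=U(1-\mu+\mu w).
\]
As in \cite{MS}, we must recover a value at the origin from values on a small disk tangent to the unit circle.

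The map $\zeta(u)=(u-1)/(u+1)$ sends the half-plane $\mathrm{Re}\,u\ge0$ into the closed unit disk, and $\zeta(1)=0$. Put
\[
w(u)=1-\frac2{\mu(u+1)},\qquad\Gamma(u)=\frac{2\eta^{1-u}}{u^2-1},\qquad u_0=\frac1\mu-1\ge2 .
\]
Then $1-\mu+\mu w(u)=\zeta(u)$. For $u=u_0+\mathrm it$ we have $w(u)=(-1+\mathrm i\mu t)/(1+\mathrm i\mu t)$, which has modulus $1$. Define
\[
\kappa_l=\frac1{2\pi\mathrm i}\int_{\mathrm{Re}\,u=u_0}w(u)^l\,\Gamma(u)\,du,
\qquad\text{so that}\qquad
Y=\frac1{2\pi\mathrm i}\int_{\mathrm{Re}\,u=u_0}P(w(u))\,\Gamma(u)\,du .
\]
Closing the contour to the left shows that $\kappa_l$ is the sum of the residues at $u=1$ and $u=-1$. These are real, and power series arithmetic computes them in time $\poly(n)$.

On the line $u=u_0+\mathrm it$ we have $|\Gamma(u)|\le2\eta^{1-u_0}/(1+t^2)$. Therefore $\|Y\|\le\eta^{1-u_0}\le\eta^{-1/\mu}$.

Taking expectations replaces $P(w(u))$ by $U(\zeta(u))$, which is bounded and holomorphic on the strip $0\le\mathrm{Re}\,u\le u_0$. In this strip $\Gamma$ decays quadratically, and its only pole is at $u=1$, with residue $1$. Moving the contour to the imaginary axis gives
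\[
\E[Y\mid x]=U(0)+\frac1{2\pi\mathrm i}\int_{\mathrm{Re}\,u=0}U(\zeta(u))\,\Gamma(u)\,du .
\]
Since $|\Gamma(\mathrm it)|=2\eta/(1+t^2)$, the last term has norm at most $\eta$.

Finally, the average of $\lceil\eta^{-3-2/\mu}\rceil$ independent copies of $Y$ has mean squared distance at most $\eta^3$ from $\E Y$. Chebyshev's inequality gives the last assertion. \qed

\section{Lower Bounds}

\begin{proof}[Proof of Theorem \ref{lower}]
We use two cosets of a random linear code. Let $n$ be large, let $r=\lfloor(1-\mu)n/4\rfloor$, let $A$ be a uniformly random $r\times n$ matrix over $\mathbb F_2$, and fix $b\ne0$ in $\mathbb F_2^r$. For a small $\beta=\beta(\mu)>0$, a union bound shows that with probability at least $3/4$ no solution of $Az=b$ has weight at most $\beta n$.

Except with probability $e^{-\Omega(n)}$, a lossy sample has at least $2r$ erased positions. Any $2r$ given columns of $A$ fail to span $\mathbb F_2^r$ with probability at most $2^{-r}$. By Markov's inequality we can therefore fix an $A$ with the property above for which the erased columns span with probability $1-e^{-\Omega(n)}$.

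Let $\pi$ and $\pi'$ be uniform on the solutions of $Az=0$ and $Az=b$, with bits written as $\pm n^{-1/2}$. Their supports are at distance at least $a=2\sqrt\beta$. Whenever the erased columns span, the visible bits are uniform under both distributions. So telling $\pi$ from $\pi'$ takes $e^{\Omega(n)}$ lossy samples. We choose
\[
n=\bigl\lfloor a^2\ln(1/\delta)/(256\gamma^2)\bigr\rfloor .
\]
It remains to show that no distribution is a surrogate for both.

Suppose that one is. For a unit vector $\theta$, apply (a) with $c=\theta$ and $c=-\theta$ and subtract. This gives $|\langle x-y,\theta\rangle|\le2\gamma$ with probability at least $1-2\delta$. Glue the two couplings along $(y,s)$. We obtain $x\sim\pi$ and $x'\sim\pi'$ with
\[
\Pr\bigl[|\langle x-x',\theta\rangle|>4\gamma\bigr]\le4\delta\qquad\text{for every unit vector }\theta .
\]
Now take $\theta=g/\|g\|$ for an independent standard Gaussian $g$. Condition on $x$ and $x'$, and let $g_1$ be the component of $g$ along $x-x'$. Put $t=8\gamma\sqrt n/a\le\frac12\sqrt{\ln(1/\delta)}$. For small $\gamma$ we have $t+1\le\sqrt n$. The event $t<|g_1|\le t+1$ has probability at least $\sqrt{2/\pi}\,e^{-t^2-1}\ge\delta^{1/4}/4$. Independently, the rest of $g$ has squared norm at most $3n$ with probability at least $2/3$. When both happen, $|\langle x-x',\theta\rangle|>at/(2\sqrt n)=4\gamma$. So $\delta^{1/4}/6\le4\delta$, which is false for small $\delta$.
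\end{proof}

The next proof combines a variant of \v Spalek's dual polynomial for OR \cite{Spalek} with the generating function analysis of bit flips in \cite{DOS,PSW}.

\begin{proof}[Proof of Theorem \ref{noise}]
Let $b=\lceil1000\alpha\rceil$ and $r=\lfloor(n/b^2)^{1/3}\rfloor$, so that $br^2\le n$. On the set $\{0,1,2\}\cup\{bj^2:1\le j\le r\}$, let $\psi(t)$ be proportional to $1/\prod_{t'\ne t}(t-t')$, normalized by $\psi(0)=1$. These are the coefficients of a divided difference, so $\sum_t\psi(t)t^l=0$ for $0\le l<r$. Direct calculation gives $\psi(1)\le-2$ and $\psi(2)>0$. For $t=bj^2$ it gives
\[
|\psi(t)|=\frac2{(t-1)(t-2)}\cdot\frac{2\,r!^2}{(r-j)!\,(r+j)!}\le\frac{11}{t^2}.
\]
Hence $\sum_{t>2}t|\psi(t)|\le19/b$.

The positive and negative parts $\psi_\pm$ have the same mass $Z\ge2$. Let $\pi_\pm$ choose a weight from $\psi_\pm/Z$ and then a uniform string of that weight. Move the strings of weight above $2$ to the zero string for $\pi_+$, and to a fixed string of weight $1$ for $\pi_-$. Each move has mean squared length at most $20/b$. The two resulting distributions have disjoint supports of size at most $n^2$ in the cube. So both $\pi_+$ and $\pi_-$ have $\opt_k\le20/b$, and
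\[
W_2(\pi_+,\pi_-)\ge1-2\sqrt{20/b}>0.7 .
\]
A successful output is within $\sqrt{0.07}<0.3$ of the truth in $W_2$. It therefore tells $\pi_+$ from $\pi_-$.

Both noisy distributions are invariant under permutations, so it suffices to compare their weight distributions. The difference of their generating functions is
\[
f(z)=(1-\nu+\nu z)^n\cdot\frac1Z\sum_t\psi(t)\,\omega^t,\qquad\omega=\frac{\nu+(1-\nu)z}{1-\nu+\nu z}.
\]
Let $|z|=1$. Then $|\omega|=1$ and $|\omega-1|\le|z-1|$, so $\omega=e^{\mathrm i\phi}$ with $|\phi|\le2|z-1|$. If $|z-1|\le1/(12br)$, Taylor's theorem and the vanishing moments give
\[
|f(z)|\le2(br^2|\phi|)^r/r!\le2^{1-r}.
\]
Otherwise we use $|1-\nu+\nu z|^2=1-\nu(1-\nu)|z-1|^2$, which gives
\[
|f(z)|\le2\exp\Bigl(-\frac{\nu(1-\nu)n}{288b^2r^2}\Bigr)\le2e^{-\Omega(r)}.
\]
By Parseval's identity, the noisy distributions are within $\sqrt{n+1}\,e^{-\Omega(r)}$ in total variation. Since $r=\Omega(n^{1/15})$, telling them apart takes $e^{\Omega(r)}$ samples.
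\end{proof}

\section{Open Question}

For which norms does an analogue of Corollary \ref{points} hold, perhaps with constant distortion? Our proof uses Euclidean structure in two essential places: the Gaussian kernel factors over the attributes, and a distance is determined by lengths and one inner product. Norms that are invariant under changes of sign of the coordinates are a natural class to try next, because for them hiding coordinates never increases a distance.

\end{document}
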